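\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\g{\gamma}
\def\stwo{\sqrt{2}}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\begin{center}
{\Large \bf A Guaranteed Signal for the Kaluza-Klein Factory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The production rate of $n=2$ gauge bosons at a lepton collider has so far been
computed model by model. We show that the Kaluza-Klein (KK) masses control it. If
a gauge boson $V_2$ lies below the pair threshold of an $n=1$ fermion $f_1$, its
tree-level coupling to the zero mode of that fermion is at least
$\stwo\,(4m_{f_1}^2-m_{V_2}^2)/(4m_{f_1}^2+m_{V_2}^2)$ times the Standard Model
one. The bound is sharp. It holds, given KK parity, for any bulk mass profile, any
non-negative boundary kinetic terms, and any warp factor that does not decrease
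towards the boundaries; a weaker form covers all warp factors. For nearly flat
backgrounds we obtain an equality, and for $\g_2$ we derive its one-loop
correction, which depends neither on the cutoff nor on the boundary terms.

\vskip 5pt \noindent
\texttt{Keywords:~~Universal Extra Dimension, KK Parity, Lepton Colliders}
\end{abstract}

\section{Introduction}

A compact extra dimension shows up in four dimensions as towers of Kaluza-Klein
(KK) excitations. In the Universal Extra Dimension (UED) model of Appelquist,
Cheng, and Dobrescu \cite{acd}, every Standard Model (SM) field has such a tower,
with masses close to $n/R$. The extra dimension is an interval of length $\pi R$.
Its end points spoil the conservation of the KK number $n$, but the reflection
about its midpoint survives as KK parity, $(-1)^n$ \cite{cms}. An $n=2$ state can
therefore be made from two SM particles.

Bhattacherjee and Kundu \cite{bk} proposed to use this to run an $e^+e^-$ collider
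on the $\g_2$ and $Z_2$ peaks (see also \cite{clic}). They worked in minimal UED,
where the boundary terms vanish at a cutoff $\Lambda$, and used the
leading-logarithm couplings of \cite{cms}. It was later shown that radiative
return excites the peaks without a scan \cite{return}. The non-logarithmic
one-loop terms were computed by Freitas, Kong, and Wiegand \cite{fkw}. All these
predictions depend on $\Lambda$ and on what is assumed about the boundary terms
there.

The LHC now requires $R^{-1}\gtrsim 1.4$ TeV in the minimal model \cite{lhc}, so
the factory would have to be a multi-TeV electron or muon collider. Attention has
also moved to models with free boundary terms \cite{fmp}, bulk fermion masses
\cite{split}, both together \cite{fkp}, or warping \cite{warp}. In these models
the couplings are known as overlap integrals that depend on many parameters, and
they can vanish. For a constant bulk mass, Flacke and Pasold \cite{fp} turned
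limits on the couplings into limits on the $n=1$ mass splitting. Low \cite{low}
showed that, with KK parity, the gauge boson masses measure the Fourier
coefficients of a potential that encodes the geometry. We know of no result that
guarantees the resonance signal without a choice of model.

In this letter we supply one. Let $X_f$ be the coupling of $V_2$ to a zero-mode
fermion pair, in units of the SM coupling. Our results are as follows.
\begin{itemize}
\item At tree level, and with no expansion in the parameters of the background,
\be
X_f\ \ge\ \stwo\,\eta_f\,,\qquad
\eta_f\equiv\frac{4m_{f_1}^2-m_{V_2}^2}{4m_{f_1}^2+m_{V_2}^2}\,,
\label{bound}
\ee
whenever $\eta_f>0$. The conditions are given in Section II. They cover the models
of \cite{fmp,split,fkp} with non-negative boundary kinetic terms, universal or
not. Thus, if the decay $V_2\to f_1\bar f_1$ is closed, the decay
$V_2\to f_0\bar f_0$ has a minimum strength.
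\item To first order about the flat background,
$X_f=\stwo\,(m_{f_1}-m_{V_1})/m_{V_1}$, whichever of these effects causes the
splitting. The formula of \cite{cms} used in \cite{bk} is the special case of
boundary terms.
\item For $\g_2$ and light fermions, one-loop effects shift this equality by a
calculable constant. Neither $\Lambda$ nor the boundary terms appear in it.
\end{itemize}

\section{The KK number violating couplings and the $n=1$ masses}

We use a conformal coordinate $-\ell\le y\le\ell$, with $\ell=\pi R/2$, so that KK
parity is $y\to-y$. Electroweak breaking, of relative order $v_{\rm EW}^2R^2$, is
neglected; $\g_n$ then stands for $B_n$ and $Z_n$ for $W^3_n$. For one gauge field
and one fermion, the Lagrangian is
\begin{align}
{\cal L}={}&-\frac{a(y)}{4}F_{MN}F^{MN}+\bar\psi\,i\Gamma^MD_M\psi
-\mu(y)\,\bar\psi\psi\nonumber\\
&+\left[\delta(y-\ell)+\delta(y+\ell)\right]
\left(-\frac{r_V}{4}F_{\mu\nu}F^{\mu\nu}
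+\rho\,\bar\psi_+i\g^\mu D_\mu\psi_+\right).
\label{lag}
\end{align}
Indices are contracted with the flat metric, and $\psi_+$ is the chirality that
has a zero mode. The function $a$ is even, positive, continuous, and piecewise
smooth, while $\mu$ is odd and piecewise continuous. A warp factor, or a
background scalar multiplying the kinetic terms, is absorbed in $a$ and $\mu$ by
rescaling $\psi$. Each field may have its own functions and boundary terms. We do
assume that all fields share one five-dimensional light cone, which excludes the
models of \cite{cones}.

It is enough to work on $0\le y\le\ell$. With a suitable sign convention for
$\mu$, the chiral profiles obey $(\pm\partial_y+\mu)f_\pm=mf_\mp$ in the bulk. The
zero mode is $\sqrt w$, where $w\propto\exp(-2\int_0^y\mu)$. Write
$f_+=\sqrt w\,\chi$ and $r_f=\rho\,w(\ell)$, and call the gauge profile $v$. The
two mode equations then have the same form:
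\begin{align}
-(av')'&=m^2av, & a(\ell)v'(\ell)&=m^2r_V\,v(\ell),\label{veq}\\
-(w\chi')'&=m^2w\chi, & w(\ell)\chi'(\ell)&=m^2r_f\,\chi(\ell).\label{feq}
\end{align}
At $y=0$, the odd levels vanish and the even levels have zero slope. Define
\be
\langle h\rangle_V=\int_0^\ell a\,h\,dy+r_Vh(\ell),\qquad
\langle h\rangle_f=\int_0^\ell w\,h\,dy+r_fh(\ell),
\ee
with overall factors chosen so that $\langle1\rangle_V=\langle1\rangle_f=1$. We
normalise $\langle v_n^2\rangle_V=1$, so the gauge zero mode is $v_0=1$. The
coupling of $V_{2n}$ to the zero-mode fermion, relative to the SM one, is
\be
X_f^{(2n)}=\langle v_{2n}\rangle_f\,,\qquad X_f\equiv X_f^{(2)}.
\ee
We take $v_{2n}(0)>0$, which makes $X_f$ equal to $-X_{Vf}$ of \cite{bk}.

We claim that eq.\ (\ref{bound}) holds {\em for every $\mu(y)$ and all
$r_V,r_f\ge0$, provided $a'\ge0$ on $0<y<\ell$}. This includes every flat model,
and every warped model whose infrared region is in the middle of the interval.

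The proof has three steps. Put $v=v_2$, $b=v(0)$, $M=m_{V_2}$, and $m=m_{f_1}$.
First, consider $E=v'^2+M^2v^2$. Eq.\ (\ref{veq}) gives
$E'=-2(a'/a)\,v'^2\le0$. Since $E(0)=M^2b^2$,
\be
v'^2\le M^2(b^2-v^2),
\label{grad}
\ee
and in particular $|v|\le b$.

Second, multiply eq.\ (\ref{veq}) by $v$ and integrate by parts to get
$\int av'^2dy=M^2\langle v^2\rangle_V=M^2$. As $r_V\ge0$, it follows that
$2M^2\le\langle E\rangle_V\le M^2b^2$. Hence $b\ge\stwo$.

Third, $m^2$ is the lowest odd eigenvalue of eq.\ (\ref{feq}). For $r_f\ge0$ the
variational principle gives $m^2\langle\phi^2\rangle_f\le\int w\phi'^2dy$ for any
$\phi$ with $\phi(0)=0$. We build the trial function for the {\em fermion} out of
the profile of the {\em gauge boson},
\be
\phi=\sqrt{b-v}\,,\qquad
\phi'^2=\frac{v'^2}{4(b-v)}\le\frac{M^2}{4}(b+v),
\ee
where we used eq.\ (\ref{grad}). The slope is bounded, so $\phi$ is admissible.
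Because $r_f\,[b+v(\ell)]\ge0$, we have $\int w(b+v)\,dy\le b+X_f$. Therefore
\be
4m^2\,(b-X_f)\le M^2\,(b+X_f),
\ee
which says $X_f\ge b\,\eta_f$. For $\eta_f>0$, the second step now gives eq.\
(\ref{bound}).

We never used that $v$ is the lowest even excitation, so the same bound holds for
every $V_{2n}$ lighter than $2m_{f_1}$. The first step is the classical
Sonin-P\'olya argument \cite{szego}. Making trial functions from eigenfunctions
goes back at least to \cite{ppw}, and bounds on cubic couplings in terms of KK
masses have been found by other means for gravity on Einstein manifolds \cite{bh}.

Eq.\ (\ref{bound}) is the best possible bound in terms of these two masses. To see
this, take $a$ constant and $r_V=0$, so that $M=2/R$ and $v=\stwo\cos(2y/R)$.
\begin{itemize}
\item Fix any $m>1/R$. For $0<q<1/R$, set $p=m^2/q^2-1$ and, up to a common
factor,
\be
w=\cos^p(qy),\qquad r_f=\frac{q\cos^{p+1}(q\ell)}{m^2\sin(q\ell)}>0 .
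\ee
Then $\chi=\sin(qy)$ solves eq.\ (\ref{feq}) with mass $m$. It has no node in
$(0,\ell]$, so it is the $n=1$ mode. As $q\to1/R$, we have $r_f\to0$ and
$X_f\to\stwo\,p/(p+2)=\stwo\,\eta_f$.
\item For $m\le1/R$ the coupling can vanish. Take $r_f=0$ and
$w\propto\exp[-t\sin^2(\pi y/\ell)]$. Under $y\to\ell-y$, $w$ is even and $v$ is
odd, so $X_f=0$. At $t=0$, $m=1/R$. A trial function rising from 0 to 1 across the
middle third of $[0,\ell]$ shows that $m\to0$ as $t\to\infty$. By continuity, all
values in between occur.
\end{itemize}
So these two masses guarantee a nonzero coupling if and only if $V_2$ lies below
the $f_1\bar f_1$ threshold.

The bound extends to any $a(y)$ at the price of one number,
\be
K=\exp\left[2\int_0^\ell\max(0,-a'/a)\,dy\right]\ge1 .
\ee
Now $E\le KM^2b^2$, so that $b^2\ge2/K$ and $|v|\le\sqrt K\,b$. By the oscillation
theorem, $v_2$ has exactly one node in $(0,\ell]$. Before the node $v$ is positive
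and decreasing. Integrating $(a^2v'^2)'=-M^2a^2(v^2)'$ there, with
$a(y_1)^2\le Ka(y)^2$ for $y_1<y$, gives $v'^2\le KM^2(b^2-v^2)$. After the node,
$v\le0$ and $v'^2\le M^2(Kb^2-v^2)$. In both regions
$v'^2\le M^2(b-v)\,[(2K-1)b+v]$, and the last bracket is non-negative. The third
step then yields
\be
X_f\ge\sqrt{\frac2K}\ \frac{4m^2-(2K-1)M^2}{4m^2+M^2}
\label{boundK}
\ee
whenever the numerator is positive.

Near the flat background one can say more. Let $a\propto1+\epsilon_V(y)$ and
$w\propto1+\epsilon_f(y)$, with $r_V$ and $r_f$ rescaled by the same factors.
Treat $\epsilon_i$ and $r_i/\ell$ ($i=V,f$) as small, of either sign and of any
shape. Define
\be
c_n^i=\frac1\ell\left[\int_0^\ell\epsilon_i\cos\frac{2ny}{R}\,dy+(-1)^nr_i\right].
\ee
The unperturbed modes are $u=\sin(ny/R)$ for odd $n$ and $u=\cos(ny/R)$ for even
$n$. The first-order change of the Rayleigh quotient is
\be
\frac{\delta m_n^2}{m_n^2}=\frac2\ell\left[\int_0^\ell\epsilon_i
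\left(\frac{u'^2}{m_n^2}-u^2\right)dy-r_i\,u(\ell)^2\right]=2(-1)^{n+1}c_n^i .
\label{shift}
\ee
This is the link between masses and Fourier coefficients noted, for gauge fields,
in \cite{low}. Orthogonality gives $\langle v_{2n}\rangle_V=0$ exactly, so
$X_f^{(2n)}=\langle v_{2n}\rangle_f-\langle v_{2n}\rangle_V$. The two averages
differ only at first order. We may therefore insert $v_{2n}=\stwo\cos(2ny/R)$, and
find $X_f^{(2n)}=\stwo\,(c_n^f-c_n^V)$. Up to second-order terms, then,
\be
X_f^{(2n)}=(-1)^{n+1}\stwo\ \frac{m_{f_n}-m_{V_n}}{m_{V_n}}\,.
\label{first}
\ee
The couplings at level $2n$ are fixed by the masses at level $n$. This holds on
either side of the pair threshold, and so applies to a $Z_2$ that can decay to
$n=1$ leptons.

Eq.\ (\ref{shift}) also shows that eq.\ (\ref{bound}) needs some condition on $a$.
Take $a=w\propto1+\epsilon\cos(2y/R)$ with small $\epsilon>0$ and no boundary
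terms. Then $\eta_f>0$, while $X_f=0$ by orthogonality.

In \cite{cms,bk}, $X_f$ is written in terms of the $n=2$ splittings. For boundary
terms this agrees with eq.\ (\ref{first}), since they shift all levels by the same
fraction. It does not carry over to bulk effects. As an example, take a constant
$\mu$ on $y>0$, with constant $a$ and no boundary terms. The exact results are
\cite{split,fp}
\be
m_{f_1}^2=k^2+\mu^2,\quad k\cot k\ell=-\mu,\quad
m_{f_2}^2=\frac4{R^2}+\mu^2,\quad
X_f=\frac{\stwo\,\mu^2R^2}{1+\mu^2R^2}\coth\mu\ell .
\label{splitued}
\ee
Table 1 shows that our bound is within 10\% of the exact coupling even for a 54\%
mass splitting.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k\ell$ & $m_{f_1}R$ & $X_f/\stwo$ & $\eta_f$ & $m_{f_2}/m_{V_2}-1$\\
\hline
1.6 & 1.019 & 0.0189 & 0.0188 & 0.0001\\
1.7 & 1.091 & 0.0892 & 0.0872 & 0.0025\\
$2\pi/3$ & 1.540 & 0.445 & 0.407 & 0.072\\
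\hline
\end{tabular}
\caption{The exact coupling of eq.\ (\ref{splitued}), the lower bound $\eta_f$,
and the estimate one would get from the $n=2$ masses.}
\end{center}
\end{table}

\section{Radiative corrections for $\g_2$}

When the splittings are at the percent level, as in minimal UED, loops compete
with the tree-level terms. At lowest order the two add, and the loops may be
evaluated in the flat theory. We need the pole masses of $f_1$ and $\g_1$, and the
on-shell $\g_2f_0\bar f_0$ vertex.

We set $R=1$ and neglect Yukawa couplings. We use the Feynman gauge in
$d=4-2\varepsilon$ dimensions, perform the KK sums at general $d$, and subtract
poles in the $\overline{\rm MS}$ scheme at the scale $\Lambda$. Let
$\lambda=\ln(\Lambda^2R^2)$ and $G_f=\sum_kg_k^2C_k(f)$, where $C_k$ is the
quadratic Casimir, or $Y^2$ for hypercharge. For the singlet and doublet leptons,
$G_e=g'^2$ and $G_L=(3g^2+g'^2)/4$.

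The self-energy of $f_1$ contains a fermion of level $|j|$ and a boson of level
$|1-j|$, for each integer $j$. Negative $j$ labels the loops with axial couplings,
which reverse the sign of the internal mass. On shell, the Feynman denominator is
$(1-t)j^2+t(1-j)^2-t(1-t)=(j-t)^2$. Leaving the scale factor implicit,
\be
\delta m_{f_1}=\frac{G_f}{16\pi^2}\,\Gamma(\varepsilon)\sum_j\int_0^1dt\,
\frac{s_j\,[\,dj-(d-2)t\,]-s'_j\,(j+t)}{|j-t|^{2\varepsilon}}\,.
\ee
The two terms come from the vector and from the fifth component. Vertices with
three excited states carry a factor $1/\stwo$, so $s_j=s'_j=1/2$ for $j\ne0,1$.
The same weights hold for $j=0$, where the coupling has full strength but only one
chirality propagates. For $j=1$ we have $s_1=1$ and $s'_1=0$, as the fifth
component has no zero mode.

For $j\ne1$ the numerator is thus $(d-1)(j-t)/2$. It is odd under
$(j,t)\to(1-j,1-t)$, so all terms with $j\ne0,1$ cancel in pairs. The $j=1$ term
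is the QED result $3\lambda+4$, and the $j=0$ term is $-(3\lambda+1)/4$. Hence
\be
\delta m_{f_1}=\frac{G_f}{64\pi^2}\,(9\lambda+15).
\label{mf}
\ee

For $\g_1$, consider first a complex scalar of unit hypercharge. The seagull loop
of level $n$, and the on-shell bubble of levels $n$ and $n+1$, have the finite
parts
\be
I_n=n^2(\lambda+1-\ln n^2),\qquad
J_n=2\int_n^{n+1}du\,u^2(\lambda+1-\ln u^2).
\ee
The bubble with a zero mode has twice the generic weight, and the $n=1$ seagull
has $3/2$ times the generic weight. In units of $g'^2/16\pi^2$, the shift of the
squared mass is therefore
\be
2J_0+\sum_{n\ge1}J_n-3I_1-2\sum_{n\ge2}I_n
=J_0-I_1+\frac{\zeta(3)}{\pi^2}
=-\frac\lambda3+\frac19+\frac{\zeta(3)}{\pi^2}\,.
\ee
Here $\sum_{n\ge0}J_n$ is a scaleless integral and vanishes, while
$\sum_{n\ge1}I_n=2\zeta'(-2)=-\zeta(3)/2\pi^2$. A fermion loop has only a bulk
term, $-2Y^2\zeta(3)/\pi^2$ in the same units \cite{cms}. With $\sum Y^2=1/2$ for
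the Higgs doublet and $10$ for the fermions,
\be
\delta m_{\g_1}=\frac{g'^2}{64\pi^2}
\left(-\frac\lambda3+\frac19-\frac{39\,\zeta(3)}{\pi^2}\right).
\label{mb}
\ee

The vertex is given in eq.\ (34) of \cite{fkw}. For hypercharge, and with our sign
convention, it reads
\be
\frac{\delta X_f}{\stwo}=\frac1{64\pi^2}\left[
G_f\left(9\lambda+13-\frac{7\pi^2}{4}\right)
+g'^2\left(\frac\lambda3+\frac29\right)\right].
\label{vertex}
\ee
We have recomputed it and agree. The coefficient of $G_f$ is the sum of
$-2\lambda+16-3\pi^2/2$ from vector exchange, $\lambda+1-\pi^2/4$ from the fifth
component, and $10\lambda-4$ from $f_0$-$f_2$ mixing. The last term is
$\g_2$-$\g_0$ mixing through the Higgs loop.

Adding eqs.\ (\ref{mf}), (\ref{mb}), and (\ref{vertex}) to the tree-level terms,
which obey eq.\ (\ref{first}), we obtain a relation among observables:
\be
X_f=\stwo\left(\frac{m_{f_1}-m_{\g_1}}{m_{\g_1}}-\kappa_f\right),
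\label{loop}
\ee
\be
\kappa_f=\frac1{64\pi^2}\left[G_f\left(2+\frac{7\pi^2}{4}\right)
+g'^2\left(\frac{39\,\zeta(3)}{\pi^2}-\frac13\right)\right].
\ee
The cutoff has cancelled. So has any finite boundary kinetic counterterm, since it
is one of the perturbations covered by eq.\ (\ref{first}). The constants in the
masses and in the vertex depend separately on the subtraction scheme, but
$\kappa_f$ does not. With $g'^2=0.13$ and $g^2=0.40$,
\be
\kappa_e=0.49\%,\qquad \kappa_L=1.1\%.
\ee

Three remarks are in order.
\begin{itemize}
\item The correction matters. In minimal UED with $\Lambda R=20$, the
$e_1$-$\g_1$ splitting is 1.56\% while $X_e/\stwo=1.07\%$. Dropping $\kappa_e$
would overestimate the right-handed partial width by a factor of 2.1.
\item The logarithms and the $\zeta(3)$ term in eqs.\ (\ref{mf}) and (\ref{mb})
agree with \cite{cms}. For our constants $15$ and $1/9$, ref.\ \cite{fkw} has $16$
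and $4/9$. We have not identified the origin of the difference, which is why the
calculation is shown in full. Their values would raise $\kappa_e$ and $\kappa_L$
by less than 5\% of themselves.
\item Eq.\ (\ref{loop}) omits terms of higher order in the loops and the
distortions taken together. It also omits electroweak breaking, and operators with
more derivatives than those in eq.\ (\ref{lag}).
\end{itemize}

\section{Production of the $n=2$ resonances at a lepton collider}

Let $M$ be the mass of $\g_2$, and let $e$ and $L$ refer to the flavour of the
beam. The partial width into that flavour is
$\Gamma_{ee}=(g'^2M/24\pi)(X_e^2+X_L^2/4)$. For unpolarised beams, the area under
a narrow peak, summed over final states and before initial-state radiation, is
$6\pi^2\Gamma_{ee}/M^2$. It does not involve the total width, so we need know
nothing else about the quark or Higgs sectors. Eq.\ (\ref{bound}) gives
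\be
{\cal A}\equiv\int\sigma\,d\sqrt s\ \ge\
\frac{\pi g'^2}{2M}\left(\eta_e^2+\frac14\eta_L^2\right),
\label{area}
\ee
where a negative $\eta$ is to be replaced by zero. For $Z_2$ the corresponding
bound is $\pi g^2\eta_L^2/8m_{Z_2}$, with $\eta_L$ evaluated at $m_{Z_2}$.

As an illustration, take $M=4$ TeV and both $n=1$ leptons at 2.1 TeV, so that
$\eta_e=\eta_L\simeq0.05$. The right side of eq.\ (\ref{area}) is about 60 pb GeV.
Spread over a window of 40 GeV this is 1.5 pb, more than two hundred times the QED
point cross-section. For a nearly flat background, the corrections $\kappa_f$
lower this figure by roughly a quarter.

A machine at fixed $\sqrt s>M$ reaches the peak by radiative return
\cite{return}. With one photon emitted from a beam lepton of mass $m_l$, and
$x=M^2/s$,
\be
\sigma=\frac{2M{\cal A}}{s}\ \frac\alpha\pi
\left(\ln\frac{s}{m_l^2}-1\right)\frac{1+x^2}{1-x}\,.
\ee
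For the same masses at a 10 TeV muon collider, the tree-level bound is 0.3 fb.
This is about 3000 events in 10 ab$^{-1}$, before cuts.

Once the $n=1$ masses are measured, the factory can make the following tests.
\begin{itemize}
\item A resonance alone does not establish an extra dimension, since a
supersymmetric model may contain a $Z'$ \cite{dkm}. The couplings of such a $Z'$
have no reason to track the slepton masses. For $\g_2$ on a nearly flat
background, eq.\ (\ref{loop}) predicts both ${\cal A}$ and the left-right
asymmetry $(X_L^2-4X_e^2)/(X_L^2+4X_e^2)$ with no free parameter.
\item Agreement with these predictions would support the extra dimension, but not
its minimality, because all nearly flat models of the form (\ref{lag}) give them.
Minimality has to be judged from the pattern of the masses.
\item A peak that is absent or weak is informative too. Under the conditions of
eq.\ (\ref{bound}), a limit $|X_f|<X_0<\stwo$ implies
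$4m_{f_1}^2<M^2(\stwo+X_0)/(\stwo-X_0)$. No cancellation between bulk masses and
boundary terms can avoid this at tree level.
\end{itemize}

\section{Summary}

The case for a Kaluza-Klein factory does not rest on minimal UED. In a class of
models with arbitrary bulk mass profiles, an $n=2$ gauge boson below the pair
threshold of the $n=1$ leptons must be produced, with at least the rate of eq.\
(\ref{area}). The underlying bound (\ref{bound}) is sharp, and eq.\
(\ref{boundK}) extends it to any warp factor. These are tree-level statements, to
be used when $\eta_f$ is well above the loop corrections, which are about one
percent or less for leptons on a nearly flat background. For small splittings on
such a background, eq.\ (\ref{loop}) gives the $\g_2$ couplings at one loop in
terms of measured masses alone. We have not computed the analogous constant for
$Z_2$, nor the loop corrections on strongly distorted backgrounds.

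\begin{thebibliography}{99}
\bibitem{acd} T.~Appelquist, H.-C.~Cheng, and B.A.~Dobrescu, Phys.\ Rev.\ D 64
(2001) 035002.
\bibitem{cms} H.-C.~Cheng, K.T.~Matchev, and M.~Schmaltz, Phys.\ Rev.\ D 66 (2002)
036005.
\bibitem{bk} B.~Bhattacherjee and A.~Kundu, hep-ph/0508170.
\bibitem{clic} M.~Battaglia {\em et al.}, hep-ph/0502041.
\bibitem{return} B.~Bhattacherjee, A.~Kundu, S.K.~Rai, and S.~Raychaudhuri,
arXiv:0805.3619.
\bibitem{fkw} A.~Freitas, K.~Kong, and D.~Wiegand, arXiv:1711.07526.
\bibitem{lhc} N.~Deutschmann, T.~Flacke, and J.S.~Kim, arXiv:1702.00410;
J.~Beuria {\em et al.}, arXiv:1702.00413; see also Avnish {\em et al.},
arXiv:2012.15137.
\bibitem{fmp} T.~Flacke, A.~Menon, and D.J.~Phalen, Phys.\ Rev.\ D 79 (2009)
056009.
\bibitem{split} S.C.~Park and J.~Shu, Phys.\ Rev.\ D 79 (2009) 091702; K.~Kong,
S.C.~Park, and T.G.~Rizzo, arXiv:1002.0602.
\bibitem{fkp} T.~Flacke, K.~Kong, and S.C.~Park, arXiv:1303.0872.
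\bibitem{warp} K.~Agashe, A.~Falkowski, I.~Low, and G.~Servant, arXiv:0712.2455.
\bibitem{fp} T.~Flacke and C.~Pasold, arXiv:1111.7250.
\bibitem{low} I.~Low, hep-ph/0608286.
\bibitem{cones} L.~Randall and M.~Riojas, arXiv:2610.40967.
\bibitem{szego} G.~Szeg\H{o}, {\em Orthogonal Polynomials} (American Mathematical
Society), Section 7.31.
\bibitem{ppw} L.E.~Payne, G.~P\'olya, and H.F.~Weinberger, J.\ Math.\ and Phys.\
35 (1956) 289.
\bibitem{bh} J.~Bonifacio and K.~Hinterbichler, arXiv:2007.10337.
\bibitem{dkm} A.~Datta, K.~Kong, and K.T.~Matchev, Phys.\ Rev.\ D 72 (2005)
096006.
\end{thebibliography}

\end{document}
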